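\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\kfr}{\mathfrak k}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\afr}{\mathfrak a}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\title[Planar convexity via simple reflections]{Planar Convexity of Isotropy Orbits via Moving Disks and Simple Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
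Let $\gfr=\kfr\oplus\pfr$ be a Cartan decomposition of a noncompact simple real Lie algebra, and let $K$ be the connected group of $\kfr$. Luan and Tam recently showed that all linear images in $\R^2$ of the $K$-orbits in $\pfr$ are convex, unless $\gfr\cong\mathfrak{sl}_2(\R)$. We give a short elementary proof, which needs only the connectedness of $K$ and basic properties of restricted roots. A simple root determines a disk whose boundary lies in the orbit. An adjacent simple root provides a conjugate disk such that the planar images of the two disks lie on opposite sides of a line. This forces the image of the orbit to cover the image of the disk, and convexity follows by descent along simple roots. Tautness, cohomology and Laplace eigenfunctions are not used, and Hermitian Lie algebras need no separate treatment. The method also determines, for each orbit, the largest $n$ such that all of its linear images in $\R^n$ are convex.
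\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}
Let $\gfr=\kfr\oplus\pfr$ be a Cartan decomposition of a noncompact
simple real Lie algebra, with Cartan involution $\theta$ and Killing
form $B$. Write $K$ for the connected subgroup of
$\operatorname{Int}(\gfr)$ with Lie algebra $\ad\kfr$. This group is
compact, and it acts orthogonally on $\pfr$ for the inner product
$\langle\cdot,\cdot\rangle=B|_{\pfr\times\pfr}$. Its orbits $K\cdot C$
in $\pfr$ are called isotropy orbits, and their linear images generalize
the numerical range of a matrix. The purpose of this paper is to give an
elementary proof of the following theorem.

\begin{mainthm}[Luan and Tam \cite{LuanTam2026}]\label{thm-main}
Let $C\in\pfr$, and let $L:\pfr\to\R^2$ be real linear. If
$\gfr\not\cong\mathfrak{sl}_2(\R)$, the set $L(K\cdot C)$ is convex.
If $\gfr\cong\mathfrak{sl}_2(\R)$ and $C\ne0$, then $K\cdot C$ is a
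circle, which $L$ maps onto an ellipse if $L$ has rank two, and onto a
segment or a point otherwise.
\end{mainthm}

The case of Hermitian matrices is due to Westwick~\cite{Westwick1975}.
Li and Tam~\cite{LiTam2000} treated the classical real forms one at a
time, and Tam~\cite{Tam2002} treated the adjoint orbits of compact
groups. The general proof in \cite{LuanTam2026} starts from the
tautness of isotropy orbits, a theorem of Bott and
Samelson~\cite{BottSamelson1958}, and converts a hole in $L(K\cdot C)$
into a nonzero class in $H^1(K\cdot C;\mathbb Z)$. For semisimple $K$,
the finiteness of $\pi_1(K)$ excludes such a class. Otherwise it is
excluded by means of the structure theory of Hermitian symmetric spaces
and Gichev's theorem~\cite{Gichev2004} on zeros of Laplace
eigenfunctions.

The proof below needs none of these results. It returns to two older
ideas from matrix theory. The first is to deduce convexity from
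inclusions $L(K\cdot D)\subseteq L(K\cdot C)$, as in Poon's
proof~\cite{Poon1980} of Westwick's theorem; see also
\cite{AuYeungTsing1983,LiTam2000,DjokovicTam2003}. The second is to
obtain such inclusions by moving an ellipse inside $L(K\cdot C)$ until
it has swept out its own interior, as was done by Cheung and
Tsing~\cite{CheungTsing1996} and by Lau, Ng, and
Tsing~\cite[Section~2]{LauNgTsing2016}. These authors move the ellipse
to a position in which it degenerates, and they find that position by an
argument specific to the matrices at hand. The new point here is that no
degenerate position has to be found. It is enough to move the ellipse
to the other side of a line, and in every simple Lie algebra of real
rank at least two a product of two simple reflections does this
(Proposition~\ref{prop-inclusion}).

The argument is not tied to the plane. In the notation of
Section~\ref{sec:roots}, where $\afr_+$ is the closed Weyl chamber,
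$\Pi$ is the set of simple restricted roots, and $\gfr_\alpha$ is a
root space, it also gives the following result.

\begin{mainthm}\label{thm-sharp}
Suppose that $\gfr$ has real rank at least two. For $0\ne C\in\afr_+$,
put
\[
 d(C)=\min\{1+\dim\gfr_\alpha+\dim\gfr_{2\alpha}:
 \alpha\in\Pi,\ \langle\alpha,C\rangle>0\}.
\]
Then $L(K\cdot C)$ is convex for every real linear map $L:\pfr\to\R^n$
if and only if $n\le d(C)$.
\end{mainthm}

We write $\conv S$ for the convex hull of a set $S$ and
$\overline{XY}$ for the closed segment from $X$ to $Y$.
Section~\ref{sec:disks} contains the lemma on moving disks.
In Section~\ref{sec:roots} we apply it to simple roots and prove two
classical lemmas on the dominance order. Theorem~\ref{thm-main} follows
in Section~\ref{sec:isotropy}. Section~\ref{sec:extensions}, which is
not needed for Theorem~\ref{thm-main}, proves Theorem~\ref{thm-sharp}
and compares it with known cases.

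\section{Moving disks and their linear images}\label{sec:disks}

By an \emph{$n$-disk} we mean a closed round ball $\Delta$ of positive
radius in an $n$-dimensional affine subspace of $\pfr$. Its boundary
sphere is denoted by $\partial\Delta$. Theorem~\ref{thm-main} uses only
the case $n=2$.

\begin{lemma}\label{lem-moving}
Let $\Delta$ be an $n$-disk and let $L:\pfr\to\R^n$ be linear. Suppose
that $L(\Delta)$ and $L(k_0\Delta)$ have disjoint interiors in $\R^n$
for some $k_0\in K$. Then $L(K\cdot\Delta)=L(K\cdot\partial\Delta)$.
\end{lemma}
\begin{proof}
Fix $p\notin L(K\cdot\partial\Delta)$. We must show that
$U=\{k\in K:p\in L(k\Delta)\}$ is empty. This set is closed, because
$\Delta$ is compact.

Let $k\in U$, and consider the affine map $f_k(X)=L(kX)$ from the affine
hull of $\Delta$ to $\R^n$. If $f_k$ were not injective, then
$f_k^{-1}(p)$ would contain a line that meets $\Delta$, and hence meets
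$\partial\Delta$, contrary to the choice of $p$. So $f_k$ is bijective
and $f_k^{-1}(p)\in\Delta\setminus\partial\Delta$. Both conditions
persist under small changes of $k$, so $U$ is open. They also show that
$p$ is an interior point of $L(k\Delta)$ for every $k\in U$. Hence $U$
cannot contain both the identity and $k_0$. As $K$ is connected, $U$ is
empty.
\end{proof}

\section{Simple reflections and the descent method}\label{sec:roots}

Fix a maximal abelian subspace $\afr\subset\pfr$. We regard the
restricted roots as vectors $\alpha\in\afr$, with root spaces
\[
 \gfr_\alpha=\{X\in\gfr:[H,X]=\langle\alpha,H\rangle X
 \text{ for all }H\in\afr\},\qquad \theta\gfr_\alpha=\gfr_{-\alpha}.
\]
The reflections
$s_\alpha H=H-2\langle\alpha,H\rangle\alpha/|\alpha|^2$ generate the
Weyl group $W$. Let $\Pi$ be a set of simple roots, and let
$\afr_+=\{H\in\afr:\langle\alpha,H\rangle\ge0\text{ for all }\alpha\in\Pi\}$.
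Besides the root space decomposition, we use the following textbook
facts (see \cite[Chapter~VII, Section~2]{Helgason1978} and
\cite[Chapters~II and~VI]{Knapp2002}).
\begin{enumerate}
\item[(R1)] Each $K$-orbit in $\pfr$ meets $\afr_+$ in exactly one
point. Each element of $W$ is induced by an element of $K$ that
preserves $\afr$.
\item[(R2)] The set $\Pi$ is a basis of $\afr$, and
$\langle\alpha,\beta\rangle\le0$ for distinct $\alpha,\beta\in\Pi$.
The coefficients of a root in this basis are either all nonnegative, in
which case the root is called positive, or all nonpositive.
\item[(R3)] If $\dim\afr\ge2$, then for each $\alpha\in\Pi$ there is
$\beta\in\Pi$ with $\langle\alpha,\beta\rangle<0$.
\end{enumerate}
Fact (R3) holds because the root system of a simple $\gfr$ is
irreducible: if it split into two orthogonal parts, the root spaces of
either part would generate a proper ideal.

The first lemma is the usual construction of a root reflection as a
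half-turn.

\begin{lemma}\label{lem-disk}
Let $E\in\afr$, and let $\alpha$ be a root with
$\langle\alpha,E\rangle\ne0$. There is a $2$-disk $\Delta$ with
$\partial\Delta\subseteq K\cdot E$ such that $\overline{E\,s_\alpha E}$
is both a diameter of $\Delta$ and the orthogonal projection of $\Delta$
to $\afr$.
\end{lemma}
\begin{proof}
Take $0\ne X\in\gfr_\alpha$ and put $Z=X+\theta X\in\kfr$ and
$Y=X-\theta X\in\pfr$, scaled so that $|Y|=1$. Then $Y\perp\afr$, and
$[Z,H]=-\langle\alpha,H\rangle Y$ for $H\in\afr$. The vector
$[Z,Y]=-2[X,\theta X]\in\pfr$ commutes with $\afr$, so it lies in
$\afr$. Since $\ad Z$ is skew-symmetric on $\pfr$, it follows that
$[Z,Y]=\alpha$. Thus the group $\exp(\R\ad Z)\subseteq K$ fixes
$\afr\cap\alpha^\perp$ pointwise and rotates the plane
$\R\alpha\oplus\R Y$. The orbit of $E$ under this group is a circle, and
the disk that it bounds has the stated properties.
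\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop-inclusion}
Suppose that $\dim\afr\ge2$, and let $L:\pfr\to\R^2$ be linear. If
$E\in\afr_+$ and $\alpha\in\Pi$, then
$L(K\cdot D)\subseteq L(K\cdot E)$ for every
$D\in\overline{E\,s_\alpha E}$.
\end{proposition}
\begin{proof}
We may assume that $\langle\alpha,E\rangle>0$. Let $\Delta$ be the disk
of Lemma~\ref{lem-disk}, and write the first coordinate of $L$ as
$\langle A,\cdot\rangle$ with $A\in\pfr$. Composing $L$ with an element
of $K$ does not change the image of any orbit, so by (R1) we may assume
that $A\in\afr_+$.

Choose $\beta\in\Pi$ with $\langle\alpha,\beta\rangle<0$, and put
$w=s_\alpha s_\beta$. We claim that
\begin{equation}\label{eq-chain}
 \langle A,E\rangle\ \ge\ \langle A,s_\alpha E\rangle\ \ge\
 \langle A,wE\rangle\ \ge\ \langle A,ws_\alpha E\rangle.
\end{equation}
Since $E\in\afr_+$, the three successive differences
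\[
 E-s_\alpha E,\qquad s_\alpha(E-s_\beta E),\qquad w(E-s_\alpha E)
\]
are nonnegative multiples of the roots $\alpha$, $s_\alpha\beta$, and
$s_\alpha s_\beta\alpha$. These roots are positive by (R2), because
$\beta$ occurs with a positive coefficient in $\beta$ and in
$s_\beta\alpha$, while $s_\alpha$ changes only the coefficient of
$\alpha$. Their inner products with $A\in\afr_+$ are therefore
nonnegative, which proves \eqref{eq-chain}.

Let $k_0\in K$ induce $w$. The orthogonal projections of $\Delta$ and
$k_0\Delta$ to $\afr$ are the segments $\overline{E\,s_\alpha E}$ and
$\overline{wE\;ws_\alpha E}$. By \eqref{eq-chain}, the first coordinate
of $L$ is at least $\langle A,s_\alpha E\rangle$ on $\Delta$ and at most
$\langle A,s_\alpha E\rangle$ on $k_0\Delta$. So $L(\Delta)$ and
$L(k_0\Delta)$ have disjoint interiors, and Lemma~\ref{lem-moving} gives
\[
 L(K\cdot D)\subseteq L(K\cdot\Delta)=L(K\cdot\partial\Delta)
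 \subseteq L(K\cdot E).\qedhere
\]
\end{proof}

For $C,D\in\afr$, write $D\preceq C$ if $C-D$ is a nonnegative linear
combination of simple roots. The remaining two lemmas are classical.
The first belongs to the easy half of Kostant's convexity
theorem~\cite{Kostant1973}, and the second is a continuous form of the
standard argument on saturated sets of
weights~\cite[Section~13.4]{Humphreys1972}. We prove both.

\begin{lemma}\label{lem-dominance}
If $A,C\in\afr_+$, then $\langle A,X\rangle\le\langle A,C\rangle$ for
all $X\in K\cdot C$. Consequently, $D\preceq C$ for all
$D\in\afr\cap\conv(K\cdot C)$.
\end{lemma}
\begin{proof}
By continuity, we may assume that $A$ is interior to $\afr_+$. Let $X$
maximize $\langle A,\cdot\rangle$ on $K\cdot C$. Then
$0=\langle A,[Z,X]\rangle=B(Z,[X,A])$ for all $Z\in\kfr$, so $[X,A]=0$.
No root is orthogonal to $A$, and hence $X\in\afr$. For $\alpha\in\Pi$,
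the inequality $\langle A,s_\alpha X\rangle\le\langle A,X\rangle$ gives
$\langle\alpha,X\rangle\ge0$. Thus $X\in\afr_+$, and $X=C$ by (R1).
For the last assertion, let $A$ run through the basis of $\afr$ dual to
$\Pi$.
\end{proof}

\begin{lemma}\label{lem-descent}
Let $Q\subseteq\afr$ be a closed set that contains
$\overline{E\,s_\alpha E}$ whenever $E\in Q\cap\afr_+$ and
$\alpha\in\Pi$. If $C\in Q\cap\afr_+$, then $Q$ contains every
$D\in\afr_+$ with $D\preceq C$.
\end{lemma}
\begin{proof}
Among the points $E\in Q\cap\afr_+$ with $D\preceq E$, choose one of
least norm, and suppose that $E\ne D$. Write
$E-D=\sum_{\alpha\in\Pi}t_\alpha\alpha$ with $t_\alpha\ge0$. Since
\[
 0<|E-D|^2=\sum_{\alpha\in\Pi}t_\alpha\langle\alpha,E-D\rangle,
\]
some $\alpha\in\Pi$ satisfies $t_\alpha>0$ and
$\langle\alpha,E\rangle>\langle\alpha,D\rangle\ge0$. For small
$\varepsilon>0$, the point $E'=E-\varepsilon\alpha$ lies on
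$\overline{E\,s_\alpha E}$ and satisfies $D\preceq E'$ and $|E'|<|E|$.
It also lies in $\afr_+$, since $\langle\beta,\alpha\rangle\le0$ for the
other simple roots $\beta$. This contradicts the choice of $E$.
\end{proof}

\section{Planar convexity of isotropy orbits}\label{sec:isotropy}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By (R1), we may assume that $C\in\afr_+$.

\emph{Case 1: $\dim\afr\ge2$.}
Since $L(K\cdot C)$ is compact, the set
\[
 Q=\{E\in\afr:L(K\cdot E)\subseteq L(K\cdot C)\}
\]
is closed. It contains $C$, and it satisfies the hypothesis of
Lemma~\ref{lem-descent} by Proposition~\ref{prop-inclusion}. Let
$X\in\conv(K\cdot C)$, and let $D$ be the point of $K\cdot X$ in
$\afr_+$. Then $D\in\conv(K\cdot C)$, so $D\preceq C$ by
Lemma~\ref{lem-dominance}, and $D\in Q$ by Lemma~\ref{lem-descent}.
Hence $L(X)\in L(K\cdot C)$. This shows that $L(K\cdot C)$ equals the
convex set $L(\conv(K\cdot C))$.

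\emph{Case 2: $\dim\afr=1$.}
Here $\afr_+$ is a ray, so by (R1) the orbit $K\cdot C$ is the whole
sphere of radius $|C|$ in $\pfr$. If $\ker L\ne0$, every point of the
enclosed ball can be moved to the sphere along $\ker L$. Then
$L(K\cdot C)$ is the image of the ball. It is therefore convex, and it
is a segment or a point if $\operatorname{rank}L\le1$. If $\ker L=0$,
then $\dim\pfr\le2$. The ideal $\pfr+[\pfr,\pfr]$ is all of $\gfr$, so
$\dim\gfr\le3$ and $\gfr\cong\mathfrak{sl}_2(\R)$. For this algebra
$\dim\afr=1$ and $\dim\pfr=2$, so the nonzero orbits are circles, and a
map of rank two takes them to ellipses.
\end{proof}

\begin{remark}
The two disks are easy to see for $\gfr=\mathfrak{sl}_3(\R)$. Let
$E=\diag(e_1,e_2,e_3)$ and $A=\diag(a_1,a_2,a_3)$ have decreasing
entries. The circle $\partial\Delta$ consists of the matrices
$S\oplus(e_3)$, where $S$ is a symmetric $2\times2$ matrix with
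eigenvalues $e_1,e_2$, and $k_0\partial\Delta$ consists of the matrices
$(e_3)\oplus S$. The minimum of $\tr(AX)$ on the first circle exceeds
its maximum on the second by $(a_1-a_3)(e_2-e_3)\ge0$. In
$\mathfrak{sl}_2(\R)$ there is no second simple root, and the circle
cannot be moved at all.
\end{remark}

\begin{remark}
For a semisimple Lie algebra, $L(K\cdot C)$ is the Minkowski sum of the
images coming from the simple ideals. As in
\cite[Corollary~2]{LuanTam2026}, planar convexity therefore holds
whenever none of these ideals is isomorphic to $\mathfrak{sl}_2(\R)$.
\end{remark}

\section{Extensions, examples, and related results}\label{sec:extensions}

In real rank one the nonzero orbits are spheres, so all of their linear
images in $\R^n$ are convex exactly when $n<\dim\pfr$. From now on we
assume that $\dim\afr\ge2$. To prove Theorem~\ref{thm-sharp}, we enlarge
the disks of Lemma~\ref{lem-disk}.

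For $\alpha\in\Pi$, put $\afr_\alpha=\afr\cap\alpha^\perp$ and
\[
 V_\alpha=\R\alpha\oplus\{X-\theta X:X\in\gfr_\alpha+\gfr_{2\alpha}\},
 \qquad
 d_\alpha=\dim V_\alpha=1+\dim\gfr_\alpha+\dim\gfr_{2\alpha}.
\]
The centralizer of $\afr_\alpha$ in $\pfr$ is the orthogonal sum
$\afr_\alpha\oplus V_\alpha$. Hence the centralizer $K_\alpha$ of
$\afr_\alpha$ in $K$ preserves $V_\alpha$. We recall a standard property
of this action.

\begin{lemma}\label{lem-sphere}
The group $K_\alpha$ is transitive on each sphere about the origin in
$V_\alpha$.
\end{lemma}
\begin{proof}
Let $X$ maximize $\langle\alpha,\cdot\rangle$ on a $K_\alpha$-orbit in
$V_\alpha$. The element $[X,\alpha]$ lies in the centralizer of
$\afr_\alpha$ in $\kfr$, and it is $B$-orthogonal to this centralizer by
the computation in Lemma~\ref{lem-dominance}. So $[X,\alpha]=0$, which
forces $X\in\R\alpha$. Finally, the rotation group in the proof of
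Lemma~\ref{lem-disk} lies in $K_\alpha$ and takes $\alpha$ to $-\alpha$.
\end{proof}

Let $C\in\afr_+$ and $\langle\alpha,C\rangle>0$. By
Lemma~\ref{lem-sphere},
\[
 \Delta_\alpha=\{X\in C+V_\alpha:|X|\le|C|\}
\]
is a $d_\alpha$-disk with boundary $K_\alpha\cdot C$, and its orthogonal
projection to $\afr$ is its diameter $\overline{C\,s_\alpha C}$. The
proof of Proposition~\ref{prop-inclusion} uses only these properties
and the first coordinate of $L$, and Lemma~\ref{lem-moving} holds in
every dimension. After appending zero coordinates to $L$ if necessary,
we obtain
\begin{equation}\label{eq-ball}
 L(K\cdot\Delta_\alpha)\subseteq L(K\cdot C)
 \qquad\text{for every linear }L:\pfr\to\R^n\text{ with }n\le d_\alpha.
\end{equation}

The next proof combines \eqref{eq-ball} with the familiar device of
taking an extreme point of a fibre (cf.\
\cite[Chapter~II]{Barvinok2002}). It is suggested by the description of
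the faces of $\conv(K\cdot C)$ due to Biliotti, Ghigi, and
Heinzner~\cite{BGH2013}, but does not depend on it.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Suppose first that $n\le d(C)$. Put $\Omega=\conv(K\cdot C)$ and let
$p\in L(\Omega)$. We must show that $p\in L(K\cdot C)$. Let $D$ be an
extreme point of the compact convex set $\Omega\cap L^{-1}(p)$. After
composing $L$ with an element of $K$, we may assume that $D\in\afr_+$,
and then $D\preceq C$ by Lemma~\ref{lem-dominance}. If $D=C$, we are
done. Otherwise, the step in the proof of Lemma~\ref{lem-descent} gives
$\alpha\in\Pi$ with $\langle\alpha,C\rangle>0$ and a point
$C'=C-\varepsilon\alpha\in\afr_+$ such that $D\preceq C'$ and
$C'\in\Delta_\alpha\setminus\partial\Delta_\alpha$.
Lemma~\ref{lem-descent}, applied to $Q=\conv(W\cdot C')$, shows that
$D\in\conv(W\cdot C')$. In particular,
\[
 D=\lambda\,kC'+(1-\lambda)R
 \qquad\text{with }k\in K,\ R\in\Omega,\ 0<\lambda\le1.
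\]
Suppose that $D$ is not in the affine hull $k(C+V_\alpha)$ of
$k\Delta_\alpha$. Then $\lambda<1$, and $R$ is not in this affine hull
either. So $D$ is a relative interior point of the cone
$\conv(k\Delta_\alpha\cup\{R\})\subseteq\Omega$, which has dimension
$d_\alpha+1>n$. Hence $D$ is the midpoint of a nontrivial segment in
$\Omega$ on which $L$ is constant, contrary to its choice. Therefore
$D\in k(C+V_\alpha)$. Since $|D|\le|C|$, we have $D\in k\Delta_\alpha$,
and \eqref{eq-ball} gives $p=L(D)\in L(K\cdot C)$.

For the converse, it suffices to treat $n=d(C)+1$. Choose
$\alpha\in\Pi$ with $\langle\alpha,C\rangle>0$ and $d_\alpha=d(C)$.
Choose $A\in\afr_\alpha$ with $\langle\beta,A\rangle>0$ for all
$\beta\in\Pi\setminus\{\alpha\}$, let $P:\pfr\to V_\alpha$ be the
orthogonal projection, and put
\[
 L(X)=(\langle A,X\rangle,PX)\in\R\oplus V_\alpha\cong\R^{d(C)+1}.
\]
The midpoint of $L(C)$ and $L(s_\alpha C)$ is
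$(\langle A,C\rangle,0)$. Suppose that it equals $L(X)$ for some
$X\in K\cdot C$. By Lemma~\ref{lem-dominance} and its proof, $X$
maximizes $\langle A,\cdot\rangle$ on $K\cdot C$ and commutes with $A$.
The centralizer of $A$ in $\pfr$ is $\afr_\alpha\oplus V_\alpha$, so
$PX=0$ gives $X\in\afr_\alpha$. For $\beta\in\Pi\setminus\{\alpha\}$,
the inequality $\langle A,s_\beta X\rangle\le\langle A,X\rangle$ gives
$\langle\beta,X\rangle\ge0$. Thus $X\in\afr_+$, and $X=C$ by (R1). This
is impossible, because $C\notin\afr_\alpha$. Hence $L(K\cdot C)$ is not
convex.
\end{proof}

\begin{example}
Let $\gfr$ be a complex simple Lie algebra of rank at least two, viewed
as a real Lie algebra. Then $\pfr=i\kfr$ and $d_\alpha=3$ for all
$\alpha\in\Pi$. So for every compact connected simple Lie group of rank
at least two, all linear images of adjoint orbits in $\R^3$ are convex,
and every nonzero orbit has a nonconvex image in $\R^4$. The convexity
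statement is due to Au-Yeung and Tsing~\cite{AuYeungTsing1983} for
$\mathrm{SU}(m)$ and to Tam~\cite{Tam1999} for $\mathrm{SO}(2m+1)$.
For $\mathfrak e_{6(-26)}$, whose restricted root system is $A_2$ with
multiplicity eight, every nonzero orbit has $d(C)=9$.
\end{example}

\begin{example}
Let $\gfr=\mathfrak{so}(q,r)$ with $q>r\ge2$, so that $\pfr$ is the space
of real $q\times r$ matrices. The matrices with orthonormal columns form
an orbit $K\cdot C$. The only simple root not orthogonal to $C$ is the
short one, which has multiplicity $q-r$. Hence $d(C)=q-r+1$. This agrees
with the theorem of Song and Xia~\cite{SongXia2023} that linear programs
on this Stiefel manifold with at most $q-r$ constraints have exact
convex relaxations.
\end{example}

Finally, we mention some results that the present method does not
replace. The argument of Luan and Tam applies to orbits with the
two-piece property in any irreducible orthogonal representation of
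dimension greater than two of a compact connected
group~\cite[Theorem~5.1]{LuanTam2026}, whereas ours needs a root system.
For the orbit $\mathrm{SO}(m)$ with $m\ge3$, Ramachandran, Shu, and
Wang~\cite{RSW2023} show that every hyperplane section is connected.
Chandrasekaran, Duff, Rodriguez, and Shu~\cite{CDRS2025} prove exactness
of convex relaxations over matrix orbits under a noncrossing hypothesis
on the individual map $L$, while Theorem~\ref{thm-sharp} concerns all
maps with a given target dimension.

\end{document}
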